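# A short proof that the quantum determinant is a quantum Pfaffian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Jing and Zhang that expresses the quantum determinant as a quantum Pfaffian or hyper-Pfaffian. The two sides are the top coefficients of two factorizations of one element of the quantum exterior algebra. The proof uses no Laplace expansions, no relations among the entries of the Pfaffian, and no division by a quantum factorial. It works over any commutative base ring, and at the roots of unity where that factorial vanishes.

## 1. Introduction

### The theorem

Let $q$ be an invertible element of a commutative ring $F$, and put $t=-q$. A *quantum matrix* is a rectangular matrix $A=(a_{ik})$ over an associative unital $F$-algebra $\mathcal A$ such that

$$
\begin{aligned}
a_{ik}a_{il}&=q\,a_{il}a_{ik} &&(k<l),\\
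a_{hk}a_{ik}&=q\,a_{ik}a_{hk} &&(h<i),\\
a_{hl}a_{ik}&=a_{ik}a_{hl} &&(h<i,\ k<l),\\
a_{hk}a_{il}-a_{il}a_{hk}&=(q-q^{-1})\,a_{hl}a_{ik} &&(h<i,\ k<l).
\end{aligned}
\tag{1}
$$

Write $\ell$ for the number of inversions. The quantum minor with rows $I=\{i_1<\dots<i_r\}$ and columns $K=\{k_1<\dots<k_r\}$ is

$$
\xi^I_K=\sum_{\sigma\in \mathfrak S_r}t^{\ell(\sigma)}\,a_{i_1k_{\sigma(1)}}\cdots a_{i_rk_{\sigma(r)}} .
$$

For square $A$, the full minor is $\det_qA$.

Fix $m\ge2$, and let $b=(b_K)$ be a family in $\mathcal A$ indexed by the $m$-subsets of $[N]=\{1,\dots,N\}$. For $S\subseteq[N]$ with $|S|=mp$, the *quantum (hyper-)Pfaffian* is

$$
\operatorname{Pf}_S(b)=\sum t^{\ell(K_1,\dots,K_p)}\,b_{K_1}\cdots b_{K_p}.
\tag{2}
$$

The sum is over the partitions of $S$ into $m$-sets, listed so that $\min K_1<\dots<\min K_p$. The exponent counts the inversions of the word $K_1\cdots K_p$, with each set written in increasing order. Put $\operatorname{Pf}=\operatorname{Pf}_{[N]}$. Grouping the terms of (2) by $K_1$ gives the recursion used as the definition in [JZ1]. For $m=2$ it reads

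$$
\operatorname{Pf}(b)=\sum_{j=2}^{N}(-q)^{j-2}\,b_{1j}\operatorname{Pf}_{[N]\setminus\{1,j\}}(b).
$$

Now let $A$ be a quantum matrix with $mn$ rows. Cut the rows into consecutive blocks $R_s=\{m(s-1)+1,\dots,ms\}$, and set

$$
b_K=\sum_{s=1}^n\xi^{R_s}_K .
\tag{3}
$$

For $m=2$ this is $b_{kl}=\sum_s(a_{2s-1,k}\,a_{2s,l}-q\,a_{2s-1,l}\,a_{2s,k})$.

**Theorem 1.** *Let $A$ be an $mn\times mn$ quantum matrix, and suppose that $(-q)^{m(m-2)}=1$, which is automatic for $m=2$. Then the family (3) satisfies*

$$
\operatorname{Pf}(b)={\det}_qA .
$$

Over $\mathbb C$, the case $m=2$ is the main theorem of Jing and Zhang [JZ1, Theorem 2.12]. The case of even $m$ is their hyper-Pfaffian theorem [JZ1, Theorem 3.5], whose hypothesis $q^{8\binom{m/2}{2}}=1$ is the one above.

### Previous proofs

The recursive quantum Pfaffian is due to Strickland [S]. Noumi [N] interpreted $\det_q$ as a quantum Pfaffian, and Jing and Ray [JR] proved the case $m=2$ of Theorem 1 by representation theory.

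The simplest previous proof that I know is the one in [JZ1], as streamlined in [JZ2]. Put $Q=t^{m^2}$, $[p]_Q=1+Q+\dots+Q^{p-1}$ and $[p]_Q!=[1]_Q\cdots[p]_Q$. That proof works with the form $\Omega=\sum_K b_Kx_K$ in the quantum exterior algebra, and has three steps.

* **(A)** Using Plücker relations and Laplace expansions, show that the elements (3) satisfy certain quadratic relations, the *$q$-Maya relations*.
* **(B)** From these relations, deduce by two inductions that the top coefficient of $\Omega^n$ is $[n]_Q!\operatorname{Pf}(b)$.
* **(C)** Show that this coefficient is also $[n]_Q!\det_qA$, and cancel the factorial.

The very short arguments in [JZ2, JZ3, JZ4] define the Pfaffian through $\Omega^n$, as a sum over *ordered* partitions, and so correspond to step (C). That Pfaffian is a different noncommutative polynomial from (2). Passing to (2) still takes steps (A) and (B), for which [JZ2] refers back to [JZ1]. For $m=2$, step (A) can also be derived from the reflection equation [JZ5, §2].

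The cancellation in (C) needs $[n]_Q!\neq0$. For $m=2$ one can treat $q$ as an indeterminate and then specialize. For $m>2$ the hypothesis confines $q$ to finitely many values, so this is not available. For example, $m=6$ and $q=e^{\pi i/4}$ satisfy the hypothesis, but then $Q=-1$ and $[n]_Q!=0$ for every $n\ge2$.

### What is new

We replace (A), (B) and (C) by a single factorization, Theorem 2, which I have not found in the literature. **Section 2 is the entire proof of Theorem 1**, starting from the relations (1). It treats all $m\ge2$ at once, including odd $m$ and the cases where $[n]_Q!=0$.

The remaining sections are supplements. Section 3 recovers the other Pfaffian statements of [JZ1] in a few lines each, with the $q$-Maya relations now appearing as a consequence. Section 4 shows that the condition on $q$ is necessary, and gives a twisted identity valid for every $q$.

The use of quantum exterior algebras is due to Manin [M]. Splitting the row forms by columns is a device from [JZ1], and observations (i) and (ii) below are, coefficient by coefficient, two of the Plücker relations found there. We prove both directly. For $q=1$, $m=2$ and commuting entries, both sides of Theorem 2 equal $\exp\Omega$. The idea of writing this exponential as a product, so as to avoid factorials, goes back to Chevalley [C].

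## 2. The proof

Let $A$ be an $mn\times N$ quantum matrix. Adjoin to $\mathcal A$ variables $x_1,\dots,x_N$ that commute with $\mathcal A$ and satisfy

$$
x_k^2=0,\qquad x_lx_k=t\,x_kx_l\quad(k<l).
$$

All indexed products are taken in increasing order. The monomials $x_K=\prod_{k\in K}x_k$ form a basis of this quantum exterior algebra over $\mathcal A$. Put

$$
\omega_i=\sum_k a_{ik}x_k,\qquad
\theta_s=\prod_{i\in R_s}\omega_i,\qquad
B_j=\sum_{\min K=j}b_Kx_K .
$$

Multiplying out gives $\prod_{i\in I}\omega_i=\sum_K\xi^I_Kx_K$. In particular, $\sum_s\theta_s=\sum_jB_j$.

**Theorem 2.** *If $t^{m(m-2)}=1$, then*

$$
(1+\theta_1)\cdots(1+\theta_n)=(1+B_1)\cdots(1+B_N).
\tag{4}
$$

*Proof.* We use induction on the number $N$ of columns. For $N=0$ both sides are $1$. For $N\geq1$, split off the first column by writing $\omega_i=u_i+v_i$ with $u_i=a_{i1}x_1$. Then

$$
v_i^2=0,\qquad\text{and for }h<i,\qquad v_iv_h=t\,v_hv_i,\qquad v_hu_i=t\,u_iv_h .
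\tag{5}
$$

Indeed, for $1<k<l$ the coefficients of $x_kx_l$ in $v_i^2$ and in $v_iv_h-t\,v_hv_i$ are

$$
a_{ik}a_{il}-q\,a_{il}a_{ik}
\qquad\text{and}\qquad
a_{ik}a_{hl}-q^2a_{hl}a_{ik}+q\,(a_{hk}a_{il}-a_{il}a_{hk}),
$$

which vanish by (1). The last relation in (5) holds because $a_{i1}$ commutes with $a_{hl}$ for $l>1$.

Write $\theta_s=\alpha_s+\beta_s$, where $\beta_s=\prod_{i\in R_s}v_i$ and $\alpha_s$ is the part involving $x_1$. Any product containing $x_1$ twice is zero. So, by the last relation in (5), $\alpha_s$ is an $F$-linear combination of words

$$
u_{i_1}v_{i_2}\cdots v_{i_m}\qquad(i_1,\dots,i_m\in R_s).
$$

For example, when $m=2$ we have $\alpha_s=u_{2s-1}v_{2s}+t\,u_{2s}v_{2s-1}$. Two observations now follow from (5).

**(i)** $\alpha_s\beta_s=0$. Each word ends in some $v_i$ with $i\in R_s$, and $v_i\beta_s=0$.

**(ii)** $\beta_r\alpha_s=t^{-m(m-2)}\alpha_s\beta_r$ for $r<s$. Each of the $m$ letters of $\beta_r$, when moved to the right through a word, picks up $t$ from the letter $u$ and $t^{-1}$ from each of the $m-1$ letters $v$.

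By (i), $1+\theta_s=(1+\alpha_s)(1+\beta_s)$. By (ii) and the hypothesis, $\alpha_s$ commutes with $\beta_r$ for $r<s$. Therefore

$$
\prod_s(1+\theta_s)=\prod_s(1+\alpha_s)\,\prod_s(1+\beta_s)=(1+B_1)\prod_s(1+\beta_s).
$$

The last equality holds because any product of two $\alpha$'s is zero, while $\sum_s\alpha_s$ is the part of $\sum_s\theta_s$ involving $x_1$, namely $B_1$.

Finally, $\prod_s(1+\beta_s)$ is the left side of (4) for $A$ with its first column deleted. By induction it equals $(1+B_2)\cdots(1+B_N)$. ∎

*Proof of Theorem 1.* Take $N=mn$ and compare the coefficients of $x_1\cdots x_N$ in (4). On the left only $\theta_1\cdots\theta_n=\omega_1\cdots\omega_N$ contributes, and it gives $\det_qA$. On the right the contributing terms are $b_{K_1}\cdots b_{K_n}\,x_{K_1}\cdots x_{K_n}$, where the $K_i$ partition $[N]$ and have increasing minima. By (2), they give $\operatorname{Pf}(b)$. ∎

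## 3. Consequences

**Minor summation.** Under the hypothesis of Theorem 2, the coefficient of $x_S$ in (4), for $|S|=mp$, gives

$$
\operatorname{Pf}_S(b)=\sum_{s_1<\dots<s_p}\xi^{R_{s_1}\cup\dots\cup R_{s_p}}_S .
$$

This is a minor summation formula of the type studied in [IW, LT].

**The column version** ([JZ1, Theorems 2.14 and 3.7]). The relations (1) are invariant under transposition. Also $\xi^I_K(A^{T})=\xi^K_I(A)$, because sorting a monomial of a minor by columns exchanges only pairs that commute by the third relation in (1). Applying Theorem 1 to $A^T$ therefore gives the same identity for $b_K=\sum_s\xi^K_{R_s}$.

**Determinants of every size** ([JZ1, Corollaries 2.13, 2.15, 3.6 and 3.8]). If $A$ is a square quantum matrix and $I_d$ is an identity matrix, then $A\oplus I_d$ satisfies (1) and has the same quantum determinant. Choose $d$ so that its size is divisible by $m$, and apply Theorem 1 or its column version.

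For example, if $A$ has size $2n+1$, then $\det_qA$ is the Pfaffian on $[2n+2]$ with entries

$$
b_{kl}=\sum_{s=1}^n\xi^{\{2s-1,2s\}}_{\{k,l\}}\quad(k<l\le 2n+1),\qquad b_{k,2n+2}=a_{2n+1,k}.
$$

**The $q$-Maya relations and the volume form.** For any family $(b_K)$ and any $S$ with $|S|=2m$, put

$$
P_S=\sum t^{\ell(K,L)}\,b_Kb_L,\qquad P'_S=\sum t^{-\ell(K,L)}\,b_Lb_K .
$$

Both sums run over the partitions $S=K\sqcup L$ into $m$-sets with $\min S\in K$. The $q$-Maya relations of [JZ1] are the equations $P_S=P'_S$.

Define $B_j$ as before, and put $\Omega=\sum_jB_j$, $\Omega_{>j}=\sum_{k>j}B_k$ and $Q=t^{m^2}$. Since $\ell(K,L)+\ell(L,K)=m^2$, we have

$$
B_j^2=0,\qquad
B_j\,\Omega_{>j}=\sum_{\min S=j}P_S\,x_S,\qquad
\Omega_{>j}\,B_j=Q\sum_{\min S=j}P'_S\,x_S .
\tag{6}
$$

**Proposition 3.**

(a) *If $t^{m(m-2)}=1$, the family (3) satisfies the $q$-Maya relations.*

(b) *For every $q$, any family satisfying the $q$-Maya relations has*

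$$
\Omega^p=[p]_Q!\sum_{|S|=mp}\operatorname{Pf}_S(b)\,x_S .
$$

These are steps (A) and (B) above. Part (b) contains [JZ1, Theorems 2.10, 2.11, 3.3 and 3.4].

*Proof.* (a) Summing (6) over $j$ gives $\Omega^2=\sum_S(P_S+QP'_S)\,x_S$. The computation proving (5) also gives $\omega_i^2=0$ and $\omega_i\omega_h=t\,\omega_h\omega_i$ for $h<i$. Hence $\theta_s^2=0$ and $\theta_s\theta_r=Q\,\theta_r\theta_s$ for $r<s$. By the degree $2m$ part of (4),

$$
\Omega^2=(1+Q)\sum_{r<s}\theta_r\theta_s=(1+Q)\sum_SP_S\,x_S .
$$

Thus $QP'_S=QP_S$, and $Q$ is invertible.

(b) By (6), $B_1^2=0$ and $\Omega_{>1}B_1=Q\,B_1\Omega_{>1}$. As in the $q$-binomial theorem, it follows that for $p\ge1$

$$
\Omega^p=\Omega_{>1}^{\,p}+[p]_Q\,B_1\,\Omega_{>1}^{\,p-1}.
$$

Induction on $N$ gives $\Omega^p=[p]_Q!\sum_{j_1<\dots<j_p}B_{j_1}\cdots B_{j_p}$, which is the claim by (2). ∎

## 4. The condition on $q$

Observations (i) and (ii) hold for every $q$. The hypothesis of Theorem 2 was used only to remove the scalar in (ii). Put $\zeta=t^{m(m-2)}$.

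**Proposition 4.** *Let $A$ be an $mn\times mn$ quantum matrix, with no condition on $\zeta$.*

(a) *Adjoin variables $z_1,\dots,z_n$ that commute with $\mathcal A$ and satisfy $z_rz_s=\zeta z_sz_r$ for $r<s$. Then the family $\tilde b_K=\sum_sz_s\,\xi^{R_s}_K$ satisfies*

$$
\operatorname{Pf}(\tilde b)=z_1\cdots z_n\,{\det}_qA .
$$

(b) *Suppose that $A$ is generic, meaning that $\mathcal A$ is the complex algebra presented by the generators $a_{ik}$ and the relations (1). If $n\ge2$ and $\zeta\ne1$, then the family (3) has $\operatorname{Pf}(b)\ne\det_qA$.*

*Proof.* (a) Let the $z_s$ also commute with the $x_k$. By (i), $(z_s\alpha_s)(z_s\beta_s)=0$. By (ii), $z_r\beta_r$ commutes with $z_s\alpha_s$ for $r<s$. So the argument of Section 2 applies with $z_s\theta_s$, $z_s\alpha_s$, $z_s\beta_s$ in place of $\theta_s$, $\alpha_s$, $\beta_s$.

(b) Substitute $A'\oplus I_{m(n-2)}$ for $A$, where $A'$ is generic of size $2m$. Then $b_{R_s}=1$ for $s\ge3$, and every other $b_K$ with $K\not\subseteq[2m]$ vanishes. The Pfaffian and the determinant become those of $A'$, so it suffices to treat $n=2$.

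In that case $\beta_1\beta_2=0$, since it has degree $2m$ in $2m-1$ variables. Using (i) and (ii), we obtain

$$
\begin{aligned}
{\det}_qA\;x_{[2m]}&=\theta_1\theta_2=\alpha_1\beta_2+\beta_1\alpha_2,\\
\operatorname{Pf}(b)\;x_{[2m]}&=(\alpha_1+\alpha_2)(\beta_1+\beta_2)=\alpha_1\beta_2+\zeta\,\beta_1\alpha_2 .
\end{aligned}
$$

Subtracting gives

$$
\operatorname{Pf}(b)-{\det}_qA=(\zeta-1)\sum_{\substack{\sigma\in\mathfrak S_{2m}\\ \sigma^{-1}(1)>m}}t^{\ell(\sigma)}\,a_{1,\sigma(1)}\cdots a_{2m,\sigma(2m)} .
$$

The lexicographically ordered monomials in the $a_{ik}$ form a basis of the generic quantum matrix algebra [PW, Chapter 3]. Hence the right side is nonzero. ∎

## References

Theorem numbers for [JZ1] refer to the arXiv version.

[C] C. Chevalley, *The Algebraic Theory of Spinors*, Columbia University Press, 1954.

[IW] M. Ishikawa and M. Wakayama, Minor summation formula of Pfaffians, *Linear Multilinear Algebra* 39 (1995), 285–305.

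[JR] N. Jing and R. Ray, Zonal polynomials and quantum antisymmetric matrices, arXiv:1109.3567.

[JZ1] N. Jing and J. Zhang, Quantum Pfaffians and hyper-Pfaffians, *Adv. Math.* 265 (2014), 336–361; arXiv:1309.5530.

[JZ2] N. Jing and J. Zhang, Quantum permanents and Hafnians via Pfaffians, arXiv:1504.01538.

[JZ3] N. Jing and J. Zhang, Quantum hyperdeterminants and hyper-Pfaffians, arXiv:1412.3612.

[JZ4] N. Jing and J. Zhang, Multiparameter quantum Pfaffians, arXiv:1701.07458.

[JZ5] N. Jing and J. Zhang, Minor identities for Sklyanin determinants, arXiv:2208.04775.

[LT] J.-G. Luque and J.-Y. Thibon, Pfaffian and hafnian identities in shuffle algebras, arXiv:math/0204026.

[M] Yu. I. Manin, *Quantum Groups and Non-commutative Geometry*, CRM, Université de Montréal, 1988.

[N] M. Noumi, Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces, *Adv. Math.* 123 (1996), 16–77; arXiv:math/9503224.

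[PW] B. Parshall and J.-P. Wang, *Quantum Linear Groups*, Mem. Amer. Math. Soc. 89 (1991), no. 439.

[S] E. Strickland, Classical invariant theory for the quantum symplectic group, *Adv. Math.* 123 (1996), 78–90.
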